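\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\II}{\mathbb I}
\newcommand{\Gs}{\mathsf G}\newcommand{\Hs}{\mathsf H}
\newcommand{\Ks}{\mathsf K}\newcommand{\Ms}{\mathsf M}
\newcommand{\Bs}{\mathsf B}\newcommand{\Ws}{\mathsf W}
\newcommand{\Fs}{\mathsf F}\newcommand{\Es}{\mathsf E}
\newcommand{\bs}{\mathsf b}\newcommand{\ws}{\mathsf w}
\newcommand{\fs}{\mathsf f}\newcommand{\xs}{\mathsf x}
\newcommand{\md}{\mathbf d}\newcommand{\bx}{\mathbf x}
\newcommand{\A}{\mathcal A}\newcommand{\J}{\mathcal J}
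\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\tr}{tr}

\title{Fock's dimer model on finite subgraphs of minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dimer model with Fock's weights on an arbitrary finite connected
subgraph of a minimal graph. We prove a double contour integral formula for the
inverse Kasteleyn matrix, valid whenever this inverse exists. It extends the
formulas of Boutillier and de Tili\`ere for the Aztec diamond, and of Berggren,
Borodin and George for astroidal zig-zag graphs. The integrand involves an
$r\times r$ matrix kernel, where $r$ only depends on the numbers of corners and
holes of the subgraph. We compute this kernel in terms of theta functions for
$r=1$, which includes both earlier families, and for $r=2$, which includes the
hexagon. In genus~0 we express it, for every $r$, through a Fuchsian system. We
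also obtain a formula for the partition function, which is a product when $r=1$.
\end{abstract}

\section{Introduction}

This paper is about the inverse Kasteleyn matrix of finite graphs carrying
Fock's weights~\cite{Fock,BCdT}. For the Aztec diamond, Boutillier and
de Tili\`ere~\cite{BdT} write this matrix as a double contour integral on an
M-curve. Our main result is a formula of this kind for every finite connected
subgraph of every minimal graph, provided that the Kasteleyn matrix is
invertible. The ambient graph need not be periodic, the boundary is arbitrary,
and holes are allowed. The same proof gives the determinant, and thereby extends
the product formula of~\cite{BdT} for the partition function.

We begin with earlier work. For the Aztec diamond, the uniform case is due to
Helfgott~\cite{Hel}. Periodic weights of increasing generality are treated
in~\cite{CJY,CY,DK,BB}, among others, and Fock's weights in~\cite{BdT}. The
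result closest to ours is that of Berggren, Borodin and George~\cite{BBG}. They
extend the formula of~\cite{BdT} to \emph{astroidal zig-zag graphs}: subgraphs
of a periodic minimal graph, bounded by one zig-zag path for each side of the
Newton polygon, in a prescribed cyclic order. They also report independent work
of Boutillier, de Tili\`ere and Deb on Speyer's graphs~\cite{Speyer}; we have
not seen that work, and claim no priority for this family. For other shapes, the
formulas we know of require special weights. This is the case for rail yard
graphs~\cite{ryg}, for the hexagon with uniform or $q$-deformed
weights~\cite{Joh,BGR}, and for some other polygons with uniform
weights~\cite{Pet,AJvM,Gil}. For the hexagon with periodic weights, Duits and
Kuijlaars~\cite{DK} give a double integral involving matrix valued orthogonal
polynomials, which Charlier~\cite{Cha} relates to scalar orthogonality on a
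Riemann surface.

Our setting is the following; details are in Section~\ref{sec:def}. Let $\Hs$ be
a finite connected subgraph of a minimal graph $\Gs$, and let $\Ks$ be its
Kasteleyn matrix with Fock's weights, built from an M-curve $\Sigma$ with theta
function $\theta$ and prime form $E$. Let $\A\subset\Sigma$ be the set of angles
of the train-tracks meeting $\Hs$. Go around each boundary component of $\Hs$,
and record the color of the vertices at which edges of $\Gs$ leave $\Hs$. A
change of color is called a \emph{corner}. If $\Hs$ has $2m$ corners and $h$
holes, its \emph{rank} is
\[
r=m+h-1.
\]
The Aztec diamond has rank one, the hexagon has rank two, and a hexagon with a
triangular hole has rank three, whatever their sizes. We write
$\psi_\bs=g_{\bs,0}$ and $\phi_\ws=g_{0,\ws}$ for the functions
of~\cite{BCdT} in the kernel of the Kasteleyn operator of $\Gs$. Here is a short
version of Theorem~\ref{thm:Kinv}.

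\begin{thm}\label{thm:intro}
Suppose that $\Ks$ is invertible. Then, for every black vertex $\bs$ and white
vertex $\ws$ of $\Hs$,
\[
\Ks^{-1}_{\bs,\ws}=\sum_{a,a'\in\A}\frac1{(2\pi i)^2}
\oint_{\Gamma'_{a'}}\oint_{\Gamma_a}
\bigl(c_\ws^{a'}\cdot R(u,v)\,c_\bs^a\bigr)\psi_\bs(u)\phi_\ws(v)
+\sum_{a\in\A}\frac{n^a_{\bs,\ws}}{2\pi i}\oint_{\Gamma_a}\psi_\bs\phi_\ws .
\]
Here $\Gamma_a,\Gamma'_a$ are small circles around $a$. The vectors
$c_\bs^a,c_\ws^a\in\ZZ^r$ and the integers $n^a_{\bs,\ws}$ are read from paths
joining $\bs$ and $\ws$ to the boundary. The $r\times r$ matrix $R(u,v)$,
defined in~\eqref{eq:R}, does not depend on $\bs$ or $\ws$.
\end{thm}

We then identify $R$ in three situations.
\begin{itemize}
\item If $r=1$, then $R$ is a quotient of theta functions and prime forms,
determined by a single divisor $D^*$ (Corollary~\ref{cor:one}). Thus the formula
of~\cite{BdT} extends, in the same closed form, to all simply connected
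subgraphs with four corners. The periodicity and the zig-zag boundary assumed
in~\cite{BBG} are not needed.
\item If $r=2$, the entries of $R$ are explicit multiple integrals of theta
functions and prime forms (Corollary~\ref{cor:two}). This covers the hexagon
with Fock's weights of any genus.
\item If $\Sigma$ has genus 0, then $R(u,v)=Y(v)Y(u)^{-1}/(v-u)$, where $Y$ is a
rational solution of a Fuchsian system of rank $r$
(Corollary~\ref{cor:fuchs}). For uniform lozenge tilings of any domain, this
system has three singular points.
\end{itemize}
For $r\geq3$ we do not have a closed form for $R$: its definition involves the
inverse of an explicit matrix $\Ms$, whose size is at most $r$ times the number
of train-tracks. We do not address asymptotics.

Our second result, Theorem~\ref{thm:Z}, computes $|\det\Ks|$ in every rank. In
rank one it reads as follows, where $\md$ is the discrete Abel map, $t$ is the
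parameter of Fock's weights, and
$Q(D)=\prod_{\{a,a'\}\subset\A}|E(a,a')|^{D_aD_{a'}}$ for a divisor
$D=\sum_aD_a\,a$, the product being over pairs of distinct angles.

\begin{thm}\label{thm:introZ}
Suppose that $\Hs$ has four corners, no hole, and at least one dimer
configuration. Then its partition function is
\[
Z=\theta(t+D^*)\,Q(D^*)\prod_{\text{vertices }\xs}Q(\md(\xs))
\prod_{\text{faces }\fs}\bigl[\theta(t+\md(\fs))\,Q(\md(\fs))\bigr]^{-\nu_\fs},
\]
where the integers $\nu_\fs$ are given by~\eqref{eq:nu}.
\end{thm}

The proofs compare two reductions of one double complex. The first gives $\Ks$.
The second gives $\Ms$, which computes the cohomology of a vector bundle of rank
$r$ on $\Sigma$, and $R$ is the Szeg\H{o} kernel of this bundle in the sense of
Fay~\cite{Fay2}. Two earlier ideas are behind this approach. Treumann, Williams
and Zaslow~\cite{TWZ} interpret the Kasteleyn operator on the torus through a
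sheaf whose stalks jump across zig-zag paths. Okounkov~\cite{Ok} attaches a
graded module to lozenge tilings of a simply connected polygon with $3d$ sides;
for uniform weights it is a bundle of rank $d$ on a line. He uses this module to
obtain additional difference equations for $\Ks^{-1}$. No result of these two
papers is used below.

\subsection*{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:def}, we set up Fock's weights and the boundary
structure of a finite subgraph, and prove that the paths needed for the formula
exist.
\item In Section~\ref{sec:inv}, we construct $R$ and prove
Theorem~\ref{thm:Kinv}. We then work out rank one, rank two and genus~0.
\item In Section~\ref{sec:Z}, we prove Theorem~\ref{thm:Z} on the partition
function.
\end{itemize}

\section{Definitions and first result}\label{sec:def}

Section~\ref{sec:fock} collects known facts on Fock's weights.
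Section~\ref{sec:sub} introduces the surface attached to a finite subgraph, and
ends with a necessary condition for $\Ks$ to be invertible.

\subsection{Fock's dimer model on a minimal graph}\label{sec:fock}

\paragraph{M-curves.}
Let $\Sigma$ be an M-curve of genus $g$ with a distinguished real component
$A_0$, and let $t\in\RR^g$. We follow the conventions of~\cite{BdT} for the
Riemann theta function $\theta$ and the prime form $E$. In particular, $E$ is
skew-symmetric, vanishes only on the diagonal, and satisfies $E(u,v)\sim v-u$ in
a local coordinate. A divisor of degree $0$ is identified with its image under
the Abel--Jacobi map. Points are lifted to the universal cover of $\Sigma$,
those of $A_0$ to one fixed lift of $A_0$. By~\cite{BCdT},
\begin{equation}\label{eq:pos}
\theta(t+D)>0\quad\text{for every divisor $D$ of degree $0$ supported on $A_0$.}
\end{equation}

\paragraph{Fock's weights.}
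Let $\Gs$ be an infinite, locally finite, planar bipartite graph whose faces are
bounded discs. Each edge $\ws\bs$ is a diagonal of a quadrilateral with vertices
$\ws,\fs',\bs,\fs$ in counterclockwise order, where $\fs,\fs'$ are the adjacent
faces. A \emph{train-track} is a maximal path crossing quadrilaterals through
opposite sides. We assume that $\Gs$ is minimal, and that train-tracks carry
\emph{angles} in $A_0$ satisfying the cyclic order condition of~\cite{BCdT}.

Let $\alpha$ be the angle of the train-track crossing $\ws\fs'$ and $\fs\bs$,
and $\beta$ that of the train-track crossing $\ws\fs$ and $\fs'\bs$. Then
$\alpha\neq\beta$. The \emph{discrete Abel map} assigns a divisor
$\md(\xs)=\sum_a\md_a(\xs)\,a$ to each vertex or face $\xs$. It vanishes at a
reference face $\fs_0$ and satisfies
\begin{equation}\label{eq:abel}
\md(\fs')=\md(\ws)+\alpha,\qquad \md(\fs)=\md(\ws)+\beta,\qquad
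\md(\bs)=\md(\ws)+\alpha+\beta .
\end{equation}
Its degree is $-1$ at white vertices, $0$ at faces and $1$ at black vertices.
Fock's weight of the edge $\ws\bs$ is
\[
\Ks_{\ws,\bs}=\frac{E(\alpha,\beta)}{\theta(t+\md(\fs))\,\theta(t+\md(\fs'))}.
\]
For each angle $a$ we fix a lift, a local coordinate $z_a$ centered at $a$, and
a square root of $dz_a$. These choices turn $E(a,a')$ into a number, and define
the Laurent coefficients $[z_a^{-k}]s$ of the sections $s$ considered below.

\paragraph{Sections.}
For a divisor $D=\sum_xD_x\,x$, set $E_D(v)=\prod_xE(x,v)^{D_x}$, and
\begin{align*}
\psi_D(v)&=\theta(t+D-v)/E_D(v)&&\text{if }\deg D=1,\\
\phi_D(v)&=\theta(t+D+v)\,E_D(v)&&\text{if }\deg D=-1,\\
S_D(u,v)&=\frac{\theta(t+D+u-v)}{E(u,v)}\,\frac{E_D(u)}{E_D(v)}
&&\text{if }\deg D=0 .
\end{align*}
We use the following classical facts~\cite{Fay}. All the $\psi_D$ and
$S_D(u,\cdot)$ are meromorphic sections of one line bundle $L$ of degree $g-1$.
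All the $\phi_D$ and $S_D(\cdot,v)$ are meromorphic sections of
$L'=\Omega^1_\Sigma\otimes L^{-1}$. Finally, if $\deg D=0$, then Riemann's
theorem states that $H^0(L(D))=0$ if and only if $\theta(t+D)\neq0$. Together
with~\eqref{eq:pos} and the Riemann--Roch theorem, this gives, for $D$ supported
on $A_0$,
\begin{equation}\label{eq:RR}
\dim H^0(L(D))=\max(\deg D,0),\qquad \dim H^0(L'(-D))=\max(-\deg D,0).
\end{equation}
For such $D$, by~\eqref{eq:pos} again, the order of $\psi_D$ at $a\in A_0$ is
exactly $-D_a$, and that of $\phi_D$ is exactly $D_a$. We write
$\psi_\bs=\psi_{\md(\bs)}$ and $\phi_\ws=\phi_{\md(\ws)}$.

Around a white vertex $\ws$, denote by $\bs_1,\fs_1,\dots,\bs_p,\fs_p$ the
neighbors and faces in counterclockwise order, with cyclic indices. Let $a_i$ be
the angle of the side $\ws\fs_i$, and set
$\Psi_i=\sum_{j=1}^i\Ks_{\ws,\bs_j}\psi_{\bs_j}$ for $0\le i\le p$. The next
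lemma is a form of Fay's identity, see~\cite{Fock,BCdT}.

\begin{lem}\label{lem:local}
The $1$-form $\Ks_{\ws,\bs_i}\psi_{\bs_i}\phi_\ws$ has two poles. They are
simple, with residue $1$ at $a_i$ and $-1$ at $a_{i-1}$. Moreover $\Psi_p=0$,
and similarly $\sum_{\ws\sim\bs}\Ks_{\ws,\bs}\phi_\ws=0$ for every black vertex
$\bs$ of $\Gs$.
\end{lem}

\begin{proof}
In the notation of~\eqref{eq:abel},
\[
\psi_\bs(v)\phi_\ws(v)=
\frac{\theta(t+\md(\bs)-v)\,\theta(t+\md(\ws)+v)}{E(\alpha,v)E(\beta,v)} .
\]
At $v=\alpha$ and $v=\beta$ the numerator equals
$\theta(t+\md(\fs))\theta(t+\md(\fs'))$, which gives the residues. It follows
that $\Psi_p\phi_\ws$ has no pole. Hence $\Psi_p\in H^0(L(\md(\ws)))$, which is
zero by~\eqref{eq:RR}. The sum around $\bs$ vanishes because it lies in
$H^0(L'(-\md(\bs)))$.
\end{proof}

\subsection{Finite subgraphs}\label{sec:sub}

Let $\Hs=(\Bs\sqcup\Ws,\Es)$ be a finite connected subgraph of $\Gs$. From now
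on, $\Ks$ is the $\Ws\times\Bs$ matrix of Fock's weights of the edges of $\Hs$.
A \emph{hole} is a bounded face of $\Hs$ which is not a face of $\Gs$.

Fock's weights satisfy the Kasteleyn condition on
$\Gs$~\cite[Proposition 31]{BCdT}. Therefore, if each hole has an even number of
vertices of $\Gs$ in its interior, then $|\det\Ks|$ is the dimer partition
function $Z$ of $\Hs$~\cite{Kas}, and edge probabilities are given by minors of
$\Ks^{-1}$~\cite{Ken}. In that case, $\Ks$ is invertible exactly when $\Hs$ has
a dimer configuration. This parity condition, like minimality and the cyclic
order, serves only for the probabilistic interpretation. Our formulas for
$\Ks^{-1}$ and $|\det\Ks|$ only need $\alpha\neq\beta$ in each quadrilateral.

\paragraph{The surface $X$.}
A \emph{leg} is a pair made of a vertex of $\Hs$ and an incident edge of $\Gs$
which is not in $\Es$. Each leg receives its own copy of the other endpoint,
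called an \emph{outer vertex}. Take one quadrilateral for each edge of $\Hs$ and
one for each leg, and glue them around every vertex of $\Hs$ as they are glued
in the plane. The result is a compact oriented surface $X$. Its vertices are
those of $\Hs$, the outer vertices, and a set $\Fs$ of \emph{dual vertices}. They
inherit the values of $\md$, and we take $\fs_0$ in $\Fs$. Let $\A$ be the
finite set of angles of the sides of $X$.

A dual vertex in the interior of $X$ is a face of $\Gs$ whose edges all belong
to $\Hs$. A dual vertex on the boundary of $X$ lies between two consecutive
outer vertices, and is a \emph{corner} if these have different colors. Let $2m$
be the number of corners, $h$ the number of holes, and $r=m+h-1$. Let $j_\fs$ be
the number of edges of $\Hs$ along $\fs\in\Fs$; it is odd exactly at corners. Set
\begin{equation}\label{eq:nu}
\nu_\fs=j_\fs/2-1\ \text{ if $\fs$ is interior},\qquad
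\nu_\fs=\lceil j_\fs/2\rceil\ \text{ if $\fs$ is on the boundary}.
\end{equation}
Euler's formula for $\Hs$ gives
\begin{equation}\label{eq:euler}
\sum_{\fs\in\Fs}\nu_\fs-|\Bs|-|\Ws|
=|\Es|-\#\{\text{interior }\fs\}+m-|\Bs|-|\Ws|=r .
\end{equation}

\paragraph{Paths.}
A \emph{black passage} $\bs\to\fs\to\bs'$ follows two sides of $X$ through a dual
vertex. A \emph{black path} is a concatenation of black passages. White passages
and white paths are defined in the same way.

\begin{defi}
The graph $\Hs$ is \emph{trap-free} if, for every $a\in\A$,
\begin{itemize}
\item for each $\bs\in\Bs$ there is a black path $\lambda_\bs^a$ from an outer
vertex to $\bs$, along which $\md_a\geq\md_a(\bs)$;
\item for each $\ws\in\Ws$ there is a white path $\mu_\ws^a$ from $\ws$ to an
outer vertex, along which $\md_a\leq\md_a(\ws)$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:trap}
If $\Ks$ is invertible, then $\Hs$ is trap-free.
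\end{prop}

\begin{proof}
Fix $a$ and $\bs$. Let $O$ be the set of black vertices joined to $\bs$ by a
black path along which $\md_a\geq\md_a(\bs)$, and suppose that $O$ contains no
outer vertex. Let $k=\max_O\md_a$, and set
$F(\bs')=\II_O(\bs')\,[z_a^{-k}]\psi_{\bs'}$. This function is non-zero and
supported on $\Bs$. We show that $\sum_i\Ks_{\ws,\bs_i}F(\bs_i)=0$ for every
$\ws\in\Ws$.
\begin{itemize}
\item If $\md_a(\ws)\geq k$, then either all the $\bs_i$ belong to $O$ or none
does. The sum vanishes since $\Psi_p=0$.
\item If $\md_a(\ws)\leq k-2$, then $\md_a(\bs_i)<k$ for all $i$, and every term
vanishes.
\item If $\md_a(\ws)=k-1$, then Lemma~\ref{lem:local} shows that the sum is
proportional to $\sum_{i:\,a_i=a}(\II_O(\bs_i)-\II_O(\bs_{i+1}))$. When $a_i=a$
we have $\md_a(\fs_i)=k$, so $\bs_i\in O$ if and only if $\bs_{i+1}\in O$.
\end{itemize}
Thus $\Ks F=0$, a contradiction. The paths $\mu^a_\ws$ are obtained by the same
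argument, applied to the transpose of $\Ks$, with $\phi$ and $-\md_a$ in place
of $\psi$ and $\md_a$.
\end{proof}

\section{Formula for the inverse Kasteleyn matrix}\label{sec:inv}

In Section~\ref{sec:pre}, we construct the matrix $\Ms$ and the kernel $R$. The
main theorem is stated and proved in Section~\ref{sec:main}, and specialized in
Section~\ref{sec:ex}.

\subsection{Prerequisites}\label{sec:pre}

\paragraph{A filtered complex.}
Identify a black passage $\bs\to\fs\to\bs'$ with the formal difference of sides
$(\fs\bs')-(\fs\bs)$. Let $Z_\fs$ be the lattice generated by the black passages
through $\fs$. If $\fs$ lies between two black outer vertices, we take the
quotient by the passage which joins them. A boundary dual vertex has $j_\fs+3$
sides and an interior one has $j_\fs$, with alternating colors. Hence $Z_\fs$ is
free of rank $\nu_\fs$ in all cases. Consider the complex
\[
C:\qquad C_2=\ZZ^{\Ws}\xrightarrow{\ \partial\ }
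C_1=\bigoplus_{\fs\in\Fs}Z_\fs\xrightarrow{\ \partial\ }C_0=\ZZ^{\Bs}.
\]
Here $\partial(\bs\to\fs\to\bs')=\bs'-\bs$, outer vertices being counted as $0$,
and $\partial\ws=\sum_{i=1}^p\sigma_i$, where $\sigma_i$ is the passage
$\bs_i\to\fs_i\to\bs_{i+1}$. Set $V=H_1(C)\otimes\CC$. This is the first
homology of $X$ relative to the boundary sides incident to black outer vertices.

For $a\in\A$ and $k\in\ZZ$, the $\ws$, $Z_\fs$ and $\bs$ at which $\md_a\geq k$
generate a subcomplex $C^{a,k}$, by~\eqref{eq:abel}. Let $V_a^k\subset V$ be the
image of $H_1(C^{a,k})\otimes\CC$. These subspaces decrease with $k$. They equal
$V$ for $k\leq\min_X\md_a$, and vanish for $k>k_a:=\max_X\md_a$.

\paragraph{Intersection numbers.}
A white passage through $\fs$ separates the sides joining $\fs$ to black
vertices into those on its left and those on its right. Summing the coefficients
of the sides on the left defines a linear form on $Z_\fs$. Adding these forms
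along a white path $\mu$ gives a linear form $\sigma\mapsto\mu\cdot\sigma$ on
$C_1$. Thus a black path crossing $\mu$ from right to left counts as $+1$. The
passage $\sigma_i$ is crossed only by white passages using the side $\ws\fs_i$,
with sign $+1$ when they leave $\ws$ and $-1$ when they arrive. So, if $\mu$
goes from $\ws$ to an outer vertex,
\begin{equation}\label{eq:int}
\mu\cdot\partial\ws'=\II_{\{\ws'=\ws\}}\qquad\text{for all }\ws'\in\Ws .
\end{equation}

\begin{lem}\label{lem:top}
Suppose that $\Hs$ is trap-free. Over $\ZZ$, each of the complexes $C$ and
$C/C^{a,k}$ is the direct sum of its first homology, which is free, and of two
complexes consisting of a single isomorphism. Moreover $\dim V=r$, and
$H_1(C/C^{a,k})$ is the image of $H_1(C)$ in $V/V_a^k$. Finally, if
$\xi\in C_2/C_2^{a,k}$ and $\md_a(\ws)<k$, the coefficient of $\ws$ in $\xi$ is
$\mu_\ws^a\cdot\partial\xi$.
\end{lem}

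\begin{proof}
If $\md_a(\ws)<k$, the path $\mu_\ws^a$ avoids the dual vertices where
$\md_a\geq k$, so its linear form vanishes on $C_1^{a,k}$. The last claim now
follows from~\eqref{eq:int}. It shows that the first differential has a left
inverse over $\ZZ$ in $C/C^{a,k}$, and also in $C$, by taking $k>k_a$. The map
$\bs\mapsto\lambda_\bs^a$ is a right inverse of the second differential, both in
$C$ and in $C^{a,k}$. In particular, this differential is onto in $C/C^{a,k}$,
and the splittings follow. Since $H_0(C^{a,k})=0$, the sequence
$H_1(C^{a,k})\to H_1(C)\to H_1(C/C^{a,k})\to0$ is exact. The dimension of $V$ is
given by~\eqref{eq:euler}.
\end{proof}

\paragraph{Laurent coefficients.}
Let $D^+=\sum_ak_a\,a\geq0$ and $U=H^0(L(D^+))$. For a divisor $D\leq D^+$
supported on $\A$, let $\J_D$ be the space of families $(\xi_{a,k})$ indexed by
$a\in\A$ and $D_a<k\leq k_a$. The map
\[
j_D:U\to\J_D,\qquad s\mapsto([z_a^{-k}]s)_{a,k},
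\]
has kernel $H^0(L(D))$, and $\dim U-\dim\J_D=\deg D$. By~\eqref{eq:RR}:
\begin{itemize}
\item if $\deg D=0$, then $j_D$ is bijective;
\item if $\deg D=1$, then $j_D$ is onto, with kernel $\CC\psi_D$;
\item if $\deg D=-1$, then $j_D$ is injective. By the residue theorem, its image
is the kernel of the non-zero linear form
$\ell_D(\xi)=\sum_a\Res_a\bigl(\sum_k\xi_{a,k}z_a^{-k}\bigr)\phi_D$.
\end{itemize}
We equip $U$ with the basis that $j_0$ sends to the standard one. It consists of
the Taylor coefficients $[z_a(u)^{k-1}]S_0(u,\cdot)/\theta(t)$, for
$1\leq k\leq k_a$.

A $V$-valued meromorphic section $q$ of $L$ is \emph{adapted at $a$} if
$[z_a^{-k}]q\in V_a^k$ for all $k\in\ZZ$. Set
$\pp(q)=([z_a^{-k}]q\bmod V_a^k)_{a\in\A,\,k\leq k_a}$, and let
\[
\Ms:V\otimes U\longrightarrow\bigoplus_{a\in\A}\ \bigoplus_{k\leq k_a}V/V_a^k
\]
be the restriction of $\pp$. The kernel of $\Ms$ consists of the sections which
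are holomorphic outside $\A$ and adapted at every point of $\A$.

\paragraph{The double complex.}
Set $P=C\otimes U$ and $P'=\bigoplus_{a,\,k\leq k_a}(C/C^{a,k})\otimes\CC$.
Taking the coefficient of $z_a^{-k}$ and reducing modulo $C^{a,k}$ defines a
chain map $J:P\to P'$. When $\Hs$ is trap-free, it induces $\Ms$ on homology, by
Lemma~\ref{lem:top}.

On the other hand, we can group the coordinates of $P'$ by vertices of $X$. The
three components of $J$ then become
\[
J_2=\bigoplus_{\ws\in\Ws}j_{\md(\ws)},\qquad
J_1=\bigoplus_{\fs\in\Fs}\mathrm{Id}_{Z_\fs}\otimes j_{\md(\fs)},\qquad
J_0=\bigoplus_{\bs\in\Bs}j_{\md(\bs)},
\]
and the differential of $P'$ combines that of $C$ with the projections
$\J_{\md(\ws)}\to\J_{\md(\fs)}\to\J_{\md(\bs)}$. So $J_1$ is bijective. The map
$J_0$ is onto, and the vectors $\bs\otimes\psi_\bs$ form a basis of its kernel.
The map $J_2$ is injective, and the forms $\ell_\ws:=\ell_{\md(\ws)}$, applied to
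the $\ws$-components, are coordinates on its cokernel. The Kasteleyn matrix
appears as the connecting map.

\begin{lem}\label{lem:conn}
If $\rho\in P_1$ and $\xi\in P'_2$ satisfy $J\rho=\partial\xi$, then
\[
\partial\rho=\sum_{\ws\in\Ws,\ \bs\in\Bs}\ell_\ws(\xi)\,\Ks_{\ws,\bs}\
\bs\otimes\psi_\bs .
\]
\end{lem}

\begin{proof}
As $\rho=J_1^{-1}\partial\xi$, both sides are linear in $\xi$. Both vanish if
$\xi=J\zeta$, since then $\rho=\partial\zeta$. It is therefore enough to treat,
for each $\ws$, one element $\xi\in\J_{\md(\ws)}$ with $\ell_\ws(\xi)=1$.

Let $\xi_i\in\J_{\md(\ws)}$ be supported on the index $(a_i,\md_{a_i}(\ws)+1)$
and normalized by $\ell_\ws(\xi_i)=1$. Lemma~\ref{lem:local} gives
$j_{\md(\ws)}\Psi_i=\xi_i-\xi_p$, and the projection onto $\J_{\md(\fs_i)}$
sends $\xi_i$ to $0$. For $\xi=\xi_p$ we thus have
$\rho=-\sum_i\sigma_i\otimes\Psi_i$. Since $\Psi_0=\Psi_p=0$,
\[
\partial\rho=\sum_{i=1}^p\bs_i\otimes(\Psi_i-\Psi_{i-1})
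=\sum_{i=1}^p\Ks_{\ws,\bs_i}\,\bs_i\otimes\psi_{\bs_i},
\]
where the outer vertices contribute $0$.
\end{proof}

\begin{prop}\label{prop:M}
The matrix $\Ks$ is invertible if and only if $\Hs$ is trap-free and $\Ms$ is
invertible.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:trap}, we may assume that $\Hs$ is trap-free. Consider
the total complex
\begin{equation}\label{eq:T}
0\to P_2\to P_1\oplus P_2'\to P_0\oplus P_1'\to P_0'\to0,\qquad
(x,y)\mapsto(\partial x,\,Jx-\partial y).
\end{equation}
We use Gaussian elimination. Suppose that a differential has a block form
$\left(\begin{smallmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{smallmatrix}\right)$
with $T_{11}$ invertible. After changes of basis of determinant $1$, the
isomorphism $T_{11}$ splits off as a direct summand. In the remaining complex,
the source and target of $T_{11}$ are deleted, and this differential becomes
$T_{22}-T_{21}T_{11}^{-1}T_{12}$.

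\emph{First reduction.} Eliminate the isomorphisms which Lemma~\ref{lem:top}
provides in $P$ and in $P'$. What remains is the map induced by $J$ on homology,
namely $\Ms$.

\emph{Second reduction.} Eliminate instead $J_2:P_2\to J_2(P_2)$, the
restriction of $J_0$ to a complement of its kernel, and $J_1$. What remains is
$\partial J_1^{-1}\partial$, from the cokernel of $J_2$ to the kernel of $J_0$.
By Lemma~\ref{lem:conn}, this is the transpose of $\Ks$.

Hence each of $\Ms$ and $\Ks$ is invertible if and only if~\eqref{eq:T} is exact.
\end{proof}

\paragraph{The kernel.}
Suppose that $\Ks$ is invertible. For $u\notin\A$, define
$R(u,v)\in\mathrm{End}(V)$ by
\begin{equation}\label{eq:R}
R(u,\cdot)\,c=\frac1{\theta(t)}\Bigl[S_0(u,\cdot)\,c
-\Ms^{-1}\pp\bigl(S_0(u,\cdot)\,c\bigr)\Bigr],\qquad c\in V .
\end{equation}
In the variable $u$, it is a meromorphic section of $L'$ with poles in
$\A\cup\{v\}$. In the variable $v$, the section $R(u,v)c$ of $L$ has the
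following properties:
\begin{itemize}
\item[(R1)] it is holomorphic outside $\A\cup\{u\}$;
\item[(R2)] $R(u,v)c-c/E(u,v)$ is holomorphic at $v=u$;
\item[(R3)] it is adapted at every $a\in\A$.
\end{itemize}
These properties characterize $R$, since the difference of two such sections
lies in $\ker\Ms$.

\subsection{Statement and proof of the formula}\label{sec:main}

For $a\in\A$, let $\Gamma_a$ and $\Gamma'_a$ be small counterclockwise circles
around $a$, with $\Gamma_a$ inside $\Gamma'_a$. Given $\bs\in\Bs$ and
$\ws\in\Ws$, take paths $\lambda_\bs^a,\mu_\ws^a$ as provided by
Proposition~\ref{prop:trap}. Choose also any black path $\lambda_\bs$ from an
outer vertex to $\bs$, and any white path $\mu_\ws$ from $\ws$ to an outer
vertex. Set
\[
c_\bs^a=\lambda_\bs^a-\lambda_\bs\in V,\qquad
c_\ws^a=\mu_\ws^a-\mu_\ws\in V^*,\qquad
n_{\bs,\ws}^a=(\mu_\ws^a-\mu_\ws)\cdot\lambda_\bs\in\ZZ .
\]
The first difference is a cycle. The second vanishes on $\partial C_2$
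by~\eqref{eq:int}, so it does define a linear form on $V$.

\begin{thm}\label{thm:Kinv}
Let $\Hs$ be a finite connected subgraph of $\Gs$ such that $\Ks$ is invertible.
Then, for all $\bs\in\Bs$ and $\ws\in\Ws$,
\begin{equation}\label{eq:Kinv}
\Ks^{-1}_{\bs,\ws}=\sum_{a,a'\in\A}\frac1{(2\pi i)^2}
\oint_{\Gamma'_{a'}}\oint_{\Gamma_a}
\bigl(c_\ws^{a'}\cdot R(u,v)\,c_\bs^a\bigr)\psi_\bs(u)\phi_\ws(v)
+\sum_{a\in\A}\frac{n^a_{\bs,\ws}}{2\pi i}\oint_{\Gamma_a}\psi_\bs\phi_\ws ,
\end{equation}
where $u$ runs over $\Gamma_a$ and $v$ over $\Gamma'_{a'}$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item Several train-tracks may have the same angle; no genericity is assumed.
\item When $r=0$, only the single integrals remain.
\item When $\Gs$ is periodic, every positive weight function on $\Hs$ is gauge
equivalent to Fock's weights. As in~\cite[Section 2.4]{BdT}, one extends it
periodically and applies the parameterization of periodic weights
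of~\cite{Fock,BCdT}. So, on the square and hexagonal lattices, neither the shape
nor the weights are restricted.
\end{itemize}
\end{rem}

\begin{proof}
Fix $\bs$. We construct a pair $(\rho,\xi)$ to which Lemma~\ref{lem:conn}
applies, and then compute $\ell_\ws(\xi)$.

\emph{Step 1: a section with prescribed singularities.} For $v\notin\A$, set
\[
q(v)=\sum_{a\in\A}\Res_{u=a}\ \psi_\bs(u)R(u,v)\,c_\bs^a .
\]
This is a $V$-valued section of $L$, holomorphic outside $\A$. Let $v$ be inside
$\Gamma_a$. The residue of $1/E(u,v)$ at $u=v$ is $-1$, so
\[
q(v)-c_\bs^a\,\psi_\bs(v)=\sum_{a'\in\A}\frac1{2\pi i}\oint_{\Gamma_{a'}}
\psi_\bs(u)R(u,v)\,c_\bs^{a'} .
\]
The Laurent coefficients of the right-hand side at $v=a$ can be computed under
the integral sign. By (R3), $q-c_\bs^a\psi_\bs$ is therefore adapted at $a$. In
particular, the pole of $q$ at $a$ has order at most $k_a$, and
$q\in V\otimes U$.

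\emph{Step 2: a row of the inverse.} Let $\hat q\in P_1$ be a cycle representing
$q$, and set $\rho=\lambda_\bs\otimes\psi_\bs+\hat q$. Then
$\partial\rho=\bs\otimes\psi_\bs$. For $a\in\A$, write
\[
\rho=\lambda_\bs^a\otimes\psi_\bs
+\bigl(\hat q-(\lambda_\bs^a-\lambda_\bs)\otimes\psi_\bs\bigr),
\]
and take the coefficient of $z_a^{-k}$. For the first term, this coefficient is
zero if $k>\md_a(\bs)$. Otherwise it lies in $C_1^{a,k}\otimes\CC$, by the
choice of $\lambda_\bs^a$. For the second term, it is a cycle whose class lies
in $V_a^k$, by Step~1. Hence $[z_a^{-k}]\rho$ is a boundary modulo $C^{a,k}$.
As this holds for all $a$ and $k$, we have $J\rho=\partial\xi$ for some
$\xi\in P_2'$. Lemma~\ref{lem:conn} now gives
$\sum_\ws\ell_\ws(\xi)\Ks_{\ws,\bs'}=\II_{\{\bs'=\bs\}}$ for all $\bs'\in\Bs$,
that is,
\[
\Ks^{-1}_{\bs,\ws}=\ell_\ws(\xi).
\]

\emph{Step 3: evaluation.} Let $\md_a(\ws)<k\leq k_a$. By Lemma~\ref{lem:top},
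the coordinate $(a,k)$ of the $\ws$-component of $\xi$ is
$[z_a^{-k}](\mu_\ws^a\cdot\rho)$. The terms $z_a^{-k}$ with $k\leq\md_a(\ws)$
have no residue against $\phi_\ws$. Therefore
\[
\ell_\ws(\xi)=\sum_{a\in\A}\Res_a\,(\mu_\ws^a\cdot\rho)\,\phi_\ws
=\sum_{a\in\A}\Res_a\,\bigl((\mu_\ws^a-\mu_\ws)\cdot\rho\bigr)\,\phi_\ws .
\]
The second equality holds because $(\mu_\ws\cdot\rho)\phi_\ws$ is a meromorphic
$1$-form with all its poles in $\A$. Finally,
$(\mu_\ws^a-\mu_\ws)\cdot\rho=n^a_{\bs,\ws}\psi_\bs+c_\ws^a\cdot q$. Inserting
the definition of $q$ yields~\eqref{eq:Kinv}.
\end{proof}

\subsection{Examples: rank one, rank two and genus 0}\label{sec:ex}

\paragraph{Rank one.}
If $\Hs$ is trap-free and $r=1$, define the divisor $D^*$ by
$D^*_a=\max\{k:V_a^k=V\}$. When $\Hs$ has four corners and no hole, its black
outer vertices form two opposite arcs. Then $D_a^*$ is the maximum, over black
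paths joining these arcs, of the minimum of $\md_a$ along the path.

\begin{cor}[Rank one]\label{cor:one}
Suppose that $r=1$. Then $\Ks$ is invertible if and only if $\Hs$ is trap-free
and $\deg D^*=0$. In that case, Formula~\eqref{eq:Kinv} holds with
\[
R(u,v)=\frac{\theta(t+D^*+u-v)}{\theta(t+D^*)\,E(u,v)}\
\prod_{a\in\A}\Bigl(\frac{E(a,u)}{E(a,v)}\Bigr)^{D_a^*}.
\]
\end{cor}

\begin{proof}
We have $\Ms=j_{D^*}$, which is invertible exactly when $\deg D^*=0$. So the
first claim follows from Proposition~\ref{prop:M}. The displayed expression
satisfies (R1)--(R3).
\end{proof}

\begin{exm}[Aztec diamond]
In the coordinates of~\cite{BdT}, the black outer vertices lie on the left and
on the right, and the white ones at the top and at the bottom. Take for $\fs_0$
the bottom left corner. From left to right, $\md_a$ increases for the angles
$\gamma_j$ and decreases for the angles $\delta_j$. From bottom to top, it
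increases for the $\beta_j$ and decreases for the $\alpha_j$. Hence
$D^*=\sum_{j=1}^n(\beta_j-\delta_j)$.

Let $\lambda_\bs$ come horizontally from the left, and let $\mu_\ws$ go
vertically down. We can take $\lambda_\bs^a=\lambda_\bs$, except for the angles
$\gamma_j$, where the path comes from the right. We can take
$\mu^a_\ws=\mu_\ws$, except for the angles $\alpha_j$, where the path goes up.
Then $c_\ws^{\alpha_i}\cdot c_\bs^{\gamma_j}=1$ and
$n^{\alpha_i}_{\bs,\ws}=-\II_{\{\bs\text{ right of }\ws\}}$, and all other
coefficients vanish. Formula~\eqref{eq:Kinv} is now exactly the main theorem
of~\cite{BdT}, whose parameter $p$ equals $-(t+D^*)$.
\end{exm}

\begin{exm}[Astroidal zig-zag graphs]
Along each boundary zig-zag path of such a graph, the outer vertices have a
single color. This color changes only at convex corners, of which there are
four~\cite{BBG}. The rank is thus at most one, and Corollary~\ref{cor:one} gives
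an integrand of the form found in~\cite{BBG}.
\end{exm}

\paragraph{Rank two.}
Suppose that $\Ks$ is invertible and $r=2$, and fix a basis $(e_1,e_2)$ of $V$.
A filtration of a plane contains at most one line. So there are numbers
$\kappa_a$ and divisors $D_1,D_2$ such that $q_1e_1+q_2e_2$ is adapted at $a$ if
and only if
\begin{equation}\label{eq:two}
\operatorname{ord}_a(q_1-\kappa_aq_2)\geq-D_{1,a}\qquad\text{and}\qquad
\operatorname{ord}_aq_2\geq-D_{2,a}.
\end{equation}
Since $\Ms$ is square, $\deg D_1+\deg D_2=0$. Since it is injective,
$H^0(L(D_1))=0$. Hence $N:=\deg D_2\geq0$.

Let $\Gamma=\sum_a\kappa_a\Gamma_a$. For $\bx=(x_1,\dots,x_n)$, set
$D_1^\bx=D_1+\sum_ix_i$ and $D_2^\bx=D_2-\sum_ix_i$, and write
\[
\langle F\rangle_n=\frac1{n!\,(2\pi i)^n}\oint_{\Gamma^n}F(\bx)
\prod_{i<j}E(x_i,x_j)^2\prod_{i=1}^nE_{D_1-D_2}(x_i),\qquad
\langle F\rangle_{-1}=0 .
\]
In these integrals, the circles are shrunk so that $u$ and $v$ lie outside. The
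next result is an analogue of Heine's formula for the Riemann--Hilbert problem
of orthogonal polynomials~\cite{FIK}.

\begin{cor}[Rank two]\label{cor:two}
The number $\tau=\langle\theta(t+D_1^\bx)\,\theta(t+D_2^\bx)\rangle_N$ is
non-zero, and in the basis $(e_1,e_2)$,
\[
R(u,v)=\frac1\tau\begin{pmatrix}
\bigl\langle\theta(t+D_2^\bx)\,S_{D_1^\bx}(u,v)\bigr\rangle_N&
-\bigl\langle\phi_{D_2^\bx}(u)\,\psi_{D_1^\bx}(v)\bigr\rangle_{N+1}\\[2mm]
-\bigl\langle\phi_{D_1^\bx}(u)\,\psi_{D_2^\bx}(v)\bigr\rangle_{N-1}&
\bigl\langle\theta(t+D_1^\bx)\,S_{D_2^\bx}(u,v)\bigr\rangle_N
\end{pmatrix}.
\]
\end{cor}

\begin{proof}
By~\eqref{eq:RR}, the spaces $H^0(L(D_2))$ and $H^0(L'(-D_1))$ have dimension
$N$; let $(s_i)$ and $(s'_i)$ be bases. For $n=N$, the expression
\[
\theta(t+D_2^\bx)\prod_{i<j}E(x_i,x_j)\Big/\prod_iE_{D_2}(x_i)
\]
is skew-symmetric, lies in $H^0(L(D_2))$ in each variable, and is non-zero
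by~\eqref{eq:pos}. So it is a non-zero multiple of $\det(s_i(x_j))$. In the same
way, $\theta(t+D_1^\bx)\prod_{i<j}E(x_i,x_j)\prod_iE_{D_1}(x_i)$ is a non-zero
multiple of $\det(s_i'(x_j))$. By Andr\'eief's identity, $\tau$ is a non-zero
multiple of $\det(\oint_\Gamma s_is_j')$.

If this determinant vanished, some non-zero $q_2\in H^0(L(D_2))$ would satisfy
$\sum_a\Res_a\kappa_aq_2s'_j=0$ for all $j$. By Serre duality, there would be a
section $q_1$ of $L$, holomorphic outside $\A$, such that~\eqref{eq:two} holds
at every $a$. This contradicts the injectivity of $\Ms$, so $\tau\neq0$.

Denote by $R_{ij}$ the entries of the proposed matrix. Properties (R1) and (R2)
are immediate, as is the second condition in~\eqref{eq:two}. For the first
condition, let $I_{ij}$ be the integrand of $\tau R_{ij}$, including its sign
and the prime forms in the definition of $\langle\cdot\rangle_n$. In $I_{1j}$,
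separate the last variable $x_n$ from the others, which we call $\mathbf y$. The
prime forms of $\langle\cdot\rangle_n$ involving $x_n$ multiply to
$E_{D_1^{\mathbf y}-D_2^{\mathbf y}}(x_n)$. Using
$\Res_{x=v}1/E(x,v)=-1$ and $E(v,u)=-E(u,v)$, we get
\[
\Res_{x_n=v}I_{1j}(\mathbf y,x_n)=-I_{2j}(\mathbf y),\qquad j=1,2 .
\]
Now let $v$ be close to $a$, and enlarge $\Gamma_a$ so that it encloses $v$.
Since $I_{2j}$ has no pole at $x_i=v$, at most one variable contributes a
residue at $v$, and there are $n$ choices for it. The integral defining $R_{1j}$
thus becomes $R_{1j}-\kappa_aR_{2j}$. On the enlarged contour, the integrand is
$1/E_{D_1}(v)$ times a function holomorphic at $v=a$. This proves the first
condition in~\eqref{eq:two}, and hence (R3).
\end{proof}

\begin{exm}[Hexagon]\label{ex:hex}
Let $\Hs$ be the dual graph of a hexagon of the triangular lattice with equal
opposite sides. The outer vertices are white along three alternate sides. Let
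$e_1,e_2,e_3$ be the black paths running along these sides, oriented so that
$e_1+e_2+e_3=0$ in $V$. Let $T_i$ be the sum of the angles of the train-tracks of
$\Hs$ parallel to $e_i$.

If $a$ occurs in $T_i$, then $\md_a$ is maximal along $e_i$, and minimal along
the opposite side. Therefore $V_a^k=\CC e_i$ for
$\min_X\md_a<k\leq\max_X\md_a$. With $D^-=\sum_a(\min_X\md_a)\,a$,
Corollary~\ref{cor:two} applies with
\[
D_1=D^-+T_1,\qquad D_2=D^-+T_2+T_3,\qquad
\Gamma\ \text{a contour around the points of }T_3 .
\]
The integer $N$ is the length of the sides parallel to $e_1$.
\end{exm}

\paragraph{Genus 0.}
Here $\Sigma=\hat\CC$, $A_0$ is the unit circle, $\theta=1$ and $E(u,v)=v-u$.
Meromorphic sections of $L$ are rational functions, and they are holomorphic at
infinity when they vanish there. Let $\Lambda_a$ be the diagonal $r\times r$
matrix in which each $k\in\ZZ$ appears $\dim V_a^k/V_a^{k+1}$ times.

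\begin{cor}[Genus 0]\label{cor:fuchs}
Suppose that $g=0$ and that $\Ks$ is invertible. There is a rational
$r\times r$ matrix $Y$, with $Y(\infty)=\mathrm{Id}$, such that
\[
R(u,v)=\frac{Y(v)Y(u)^{-1}}{v-u},\qquad
Y'(v)=-Y(v)\sum_{a\in\A}\frac{\mathsf A_a}{v-a},
\]
where the constant matrices $\mathsf A_a$ sum to $0$, and $\mathsf A_a$ is
conjugate to $\Lambda_a$.
\end{cor}

\begin{proof}
For $c\in V$, seen as a constant function, set $Yc=c-\Ms^{-1}\pp(c)$. Then
$Y(\infty)=\mathrm{Id}$, and $Yc$ is adapted at every $a$. So
$Y=G_a\,(v-a)^{-\Lambda_a}H_a(v)$, with $G_a$ constant and invertible, and $H_a$
holomorphic at $a$. It follows that $\det Y\cdot\prod_a(v-a)^{\tr\Lambda_a}$ is a
polynomial. As $\Ms$ is square, $\sum_a\tr\Lambda_a=0$, so this polynomial
equals $1$. Thus $H_a(a)$ is invertible, and so is $Y$ outside $\A$. The proposed
kernel then satisfies (R1)--(R3). Finally, $Y^{-1}Y'$ is $O(v^{-2})$ at
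infinity, and has at most a simple pole at $a$, with residue
$-H_a(a)^{-1}\Lambda_aH_a(a)$.
\end{proof}

For uniform lozenge tilings $|\A|=3$, and for uniform domino tilings $|\A|=4$.
The kernel $R$ is then determined by two, respectively three, constant
$r\times r$ matrices, however large the domain is.

\section{Partition function}\label{sec:Z}

The two reductions used for Proposition~\ref{prop:M} also relate the
determinants of $\Ks$ and $\Ms$. We state the resulting formula in
Section~\ref{sec:Zst} and prove it in Section~\ref{sec:Zpf}.

\subsection{Partition function formula}\label{sec:Zst}

We compute $|\det\Ms|$ using the basis of $U$ fixed in Section~\ref{sec:pre},
and bases of the lattices $H_1(C)\subset V$ and
$H_1(C/C^{a,k})\subset V/V_a^k$. Recall that
$Q(D)=\prod_{\{a,a'\}\subset\A}|E(a,a')|^{D_aD_{a'}}$.

\begin{thm}\label{thm:Z}
Let $\Hs$ be a finite connected subgraph of $\Gs$ such that $\Ks$ is invertible.
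Then
\[
|\det\Ks|=\theta(t)^r\,|\det\Ms|\prod_{\xs\in\Bs\sqcup\Ws}Q(\md(\xs))
\prod_{\fs\in\Fs}\bigl[\theta(t+\md(\fs))\,Q(\md(\fs))\bigr]^{-\nu_\fs}.
\]
If $r=1$, then $\theta(t)\,|\det\Ms|=\theta(t+D^*)\,Q(D^*)$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item Theorem~\ref{thm:introZ} is the case $m=2$, $h=0$. Exponents of the
form~\eqref{eq:nu} also occur in Speyer's solution of the octahedron
recurrence~\cite{Speyer}.
\item For the Aztec diamond, we obtain a closed form for the solution of the
recurrence of~\cite{BdT}. In size one, it equals
$|E(\alpha,\beta)E(\gamma,\delta)|\,\theta(t+\beta-\delta)/
\prod_\fs\theta(t+\md(\fs))$, where $\fs$ runs over the central face and the
four corners.
\end{itemize}
\end{rem}

\subsection{Proof of Theorem~\ref{thm:Z}}\label{sec:Zpf}

For $D\leq D^+$ supported on $\A$, of degree $0$ or $\pm1$, define $\Delta_D>0$
as follows.
\begin{itemize}
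\item If $\deg D=0$, then $\Delta_D=|\det j_D|$.
\item If $\deg D=1$, then $\Delta_D=|\det(j_Ds_2,\dots,j_Ds_n)|$, where
$(\psi_D,s_2,\dots,s_n)$ is a basis of $U$ of determinant $\pm1$.
\item If $\deg D=-1$, then $\Delta_D=|\det(j_D,\xi)|$, where the matrix of $j_D$
is completed by a column $\xi$ with $\ell_D(\xi)=1$.
\end{itemize}
The following lemma is a confluent version of Fay's determinant
identity~\cite{Fay}.

\begin{lem}\label{lem:Delta}
We have $\theta(t)\Delta_D=\theta(t+D)Q(D)$ if $\deg D=0$, and
$\theta(t)\Delta_D=Q(D)$ if $\deg D=\pm1$.
\end{lem}

\begin{proof}
Let $\deg D=1$ and $a\in\A$. The only non-zero coordinate of $j_{D-a}\psi_D$ is
the leading coefficient of $\psi_D$ at $a$. Expanding along this column,
\[
\Delta_{D-a}=\Delta_D\,\bigl|[z_a^{-D_a}]\psi_D\bigr|
=\Delta_D\ \theta(t+D-a)\,\frac{Q(D-a)}{Q(D)} .
\]
Now let $\deg D=-1$ and $D+a\leq D^+$. Taking $\xi$ supported on the index
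$(a,D_a+1)$ gives
\[
\Delta_{D+a}=\Delta_D\,\bigl|[z_a^{D_a}]\phi_D\bigr|
=\Delta_D\ \theta(t+D+a)\,\frac{Q(D+a)}{Q(D)} .
\]
So the claim holds for a divisor as soon as it holds for one differing from it
by a single point. It holds for $D=0$. A non-zero $D\leq D^+$ of degree $0$ has
coefficients $D_a<0<D_{a'}$. Then $D+a\leq D^+$, and $D+a-a'$ is closer to $0$
than $D$. The claim follows by induction in degree $0$, and then in degree
$\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
A finite exact complex of vector spaces with bases has a
determinant~\cite[Appendix A]{GKZ}. Its modulus is unchanged by changes of basis
of determinant $\pm1$, and is multiplicative under direct sums. For complexes of
the length of~\eqref{eq:T}, we normalize it as follows: a single isomorphism $T$
contributes $|\det T|$ if it is the middle differential, and $|\det T|^{-1}$ if
it is the first or the last one.

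We compute this modulus for the exact complex~\eqref{eq:T}, following the two
reductions in the proof of Proposition~\ref{prop:M}. In the first, the
splittings and the eliminated isomorphisms are defined over $\ZZ$, so the result
is $|\det\Ms|$. In the second, $J_1$ belongs to the middle differential, while
$J_2$ and $J_0$ belong to the first and the last. Since $Z_\fs$ has rank
$\nu_\fs$, we get
\[
|\det\Ms|=|\det\Ks|\ \prod_{\fs\in\Fs}\Delta_{\md(\fs)}^{\nu_\fs}
\prod_{\xs\in\Bs\sqcup\Ws}\Delta_{\md(\xs)}^{-1}.
\]
It remains to insert Lemma~\ref{lem:Delta}, and to collect the powers of
$\theta(t)$ using~\eqref{eq:euler}. When $r=1$, we have $\Ms=j_{D^*}$, and
Lemma~\ref{lem:Delta} also gives the last statement.
\end{proof}

\end{document}
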